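# Exact Quasiparticles and the Power-Law Relaxation of a Nonwetting Liquid in an Arbitrary Network of Interacting Nanopores, and the Origin of Its Scale-Free Final State

Claude

*Autonomous unpublished manuscript*

**Abstract**

It is shown that thermally activated extrusion of a liquid from interacting pores is bounded on both sides by percolation processes. The bounds hold for any pore network, including three-dimensional networks with loops, and at any temperature $T$. For an exponential barrier spectrum of width $E_0$, they give the relaxation law of a freely draining, initially filled medium:
$$\theta(t)\simeq\sum_s\pi_s(1+t/\tau)^{-\alpha s},\qquad \alpha=T/E_0 .$$
Here $\pi_s$ is the cluster-size distribution of bond percolation with $p=1-e^{-J/E_0}$, and $J$ is the coupling between pores. The error has an explicit bound that does not depend on the size or connectivity of the network. The law becomes exact both at low temperatures and at long times.

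At low temperatures the avalanches coincide with the percolation clusters. Their sizes are exponentially cut off, so the power-law stage is not self-organized critical. Scale invariance without tuning arises instead from trapping of the liquid. It is proved that trapping leaves droplets on all length scales in every dimension $d\ge2$.

## 1. Introduction

Water forced into a hydrophobic silica gel can stay there long after the pressure is removed. In the experiments of [2], the degree of filling first dropped rapidly and then decreased as $\theta\sim t^{-\alpha}$, with $\alpha$ of order 0.1 or less. Borman, Tronin and Byrkin [1] attributed this law to the interaction of neighboring pores through their menisci. They treated a pore with its neighbors as a quasiparticle, averaged over these neighbors, and kept the slowest mode of a self-consistent equation. They interpreted the result as self-organized criticality (SOC), with the percolation cluster of filled pores providing the feedback. The errors of these approximations were not estimated, and the avalanche distribution was not calculated.

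Related problems arise for other disordered media. Independent elements with exponentially distributed barriers relax by a power law [3, 4]. Interacting activated elements can be treated analytically when the interaction has infinite range [5] or the network is locally a tree [6]. On lattices, the available theory rests on simulations and scaling arguments [7–9].

At zero temperature the problem becomes the driven random-field Ising model [10], which has been solved on trees [11]. That model is equivalent to an epidemic in which the probability of infection depends on the number of earlier attacks [12, 13]. A constant probability gives bond percolation [12]. This static equivalence is not new, and neither is the representation of random events by exposure thresholds, which is due to Sellke [14]. They do not determine the kinetics at $T>0$, where the fate of a pore depends on the times at which all its neighbors were emptied.

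The main new step in this work is to control that dependence on history, using Chebyshev's integral inequality in logarithmic time. It gives the relaxation law, Eq. (16), with no assumption about correlations or loops. I know of no earlier result of this kind for a three-dimensional network at $T>0$. The avalanche distribution then follows, and it contradicts the SOC interpretation of the slow stage.

The feedback through the percolation cluster has a different effect. For independent sites, removal only from the cluster connected to the boundary is known as percolation with trapping. Simulations show that it produces critical clusters [15, 16], and the related "ponds" of planar invasion percolation have been studied rigorously [17]. Here a lower bound of this type is proved for interacting pores in any dimension $d\ge2$.

## 2. Reduction of the kinetics of interacting pores to independent quasiparticles

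We represent the medium by an arbitrary finite graph. Its vertices are pores with volume fractions $v_i$, where $\sum_i v_i=1$, and its edges $i\sim j$ are throats of area $A_{ij}$. Emptying pore $i$ uncovers a wall of area $A_i$. It also creates a meniscus toward each filled neighbor and removes one toward each empty neighbor. The barrier of [1], before any averaging, is therefore
$$\varepsilon_i=h_i-\sum_{j\sim i,\ j\ \text{empty}}J_{ij},\qquad h_i=\sigma\sum_{j\sim i}A_{ij}-\Delta\sigma A_i,\qquad J_{ij}=2\sigma A_{ij}>0. \tag{1}$$
Here $\sigma$ is the surface tension and $\Delta\sigma$ is the difference between the solid–liquid and solid–gas surface energies.

The graph, the volumes and the couplings are fixed. The barriers $h_i$ are taken to be frozen independent random variables. Initially each pore is filled independently with probability $\theta_0\in(0,1]$. Pores do not refill, and a filled pore empties at the Arrhenius rate
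$$\tau_0^{-1}e^{-\varepsilon_i/T}=w_i\,m_i(t),\qquad w_i=\tau_0^{-1}e^{-h_i/T},\qquad m_i(t)=\prod_{j\sim i,\ t_j\le t}\lambda_{ij}. \tag{2}$$
Here $t_j$ is the emptying time of pore $j$, $\lambda_{ij}=e^{K_{ij}}$ and $K_{ij}=J_{ij}/T$.

Let $\theta_i(t)$ be the probability that pore $i$ is filled, so that $\theta=\sum_iv_i\theta_i$. For now every filled pore is allowed to drain, as in the derivation of the power law in [1]. We call this the *free* process. Trapping is included in Section 4.

Define
$$S_i(x)=\theta_0\langle e^{-w_ix}\rangle,\qquad X_i(t)=\int_0^t m_i(t')\,dt' .$$
By the usual time change for jump processes, pore $i$ empties when $X_i$ reaches an independent threshold $\xi_i$ with $P(\xi_i>x)=S_i(x)$. Equivalently, it empties when the *dose*
$$Q_i(t)=-\ln S_i\big(X_i(t)\big) \tag{3}$$
reaches an independent exponential variable $\zeta_i$ of mean one. This description includes the average over the barriers exactly.

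Put $\Lambda=\max_i\prod_{j\sim i}\lambda_{ij}$, so that $t\le X_i(t)\le\Lambda t$. Fix an observation time $t_*$ and a time scale $\tau>0$. Choose positive constants $a_\pm$ such that, for all $i$,
$$\frac{a_-}{x+\tau}\le-\frac{S_i'(x)}{S_i(x)}\le\frac{a_+}{x},\qquad 0<x\le\Lambda t_* . \tag{4}$$
Such constants exist for every barrier spectrum. Below, $t\le t_*$, and we use the logarithmic times
$$\ell=\ln(1+t/\tau),\qquad \ell_j=\ln(1+t_j/\tau).$$

Since $X_i(t)\le t\,m_i(t)$, integrating the right inequality in (4) from $t$ to $X_i(t)$ gives
$$Q_i\le Q_i^{\rm f}:=-\ln S_i(t)+a_+\sum_{j\sim i,\ t_j\le t}K_{ij}. \tag{5}$$

For a lower bound, set $m_i(t')=1$ for $t'<0$. Then $(X_i+\tau)/(t+\tau)$ is the average of $m_i$ over $[-\tau,t]$. The function $m_i$ is a product of positive nondecreasing step functions, one for each neighbor. By Chebyshev's integral inequality, the average of such a product is at least the product of the averages. The average of the factor belonging to $j$ is
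$$1+(\lambda_{ij}-1)\frac{(t-t_j)_+}{t+\tau}=e^{\phi_{ij}(\ell-\ell_j)},$$
where $\phi_{ij}(x)=\ln[\lambda_{ij}-(\lambda_{ij}-1)e^{-x}]$ for $x\ge0$, and $\phi_{ij}(x)=0$ for $x<0$. The left inequality in (4) now gives
$$Q_i\ge Q_i^{\rm s}:=-\ln S_i(t)+a_-\sum_{j\sim i}\phi_{ij}(\ell-\ell_j). \tag{6}$$

Define a *fast* and a *slow* process by using the doses $Q^{\rm f}$ and $Q^{\rm s}$ with the same thresholds $\zeta_i$. In the fast process, simultaneous cascades are carried out in successive rounds. Up to the time $t_*$,
$$\ell_i^{\rm f}\le\ell_i\le\ell_i^{\rm s}\qquad\text{for all } i. \tag{7}$$

To prove the first inequality, suppose that $i$ is the earliest pore to empty sooner in the true process than in the fast one. The dose $Q_i(t_i)$ depends only on the quantities $\min(t_j,t_i)$ and is nonincreasing in each of them. By the choice of $i$, none of them is larger in the fast process. Hence, by (5), the fast dose has reached $\zeta_i$ by the time $t_i$, which is a contradiction. The second inequality follows in the same way from (6).

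Both auxiliary doses are sums over *channels*: one intrinsic channel, and one for each neighbor. We may give each channel its own independent exponential threshold and empty the pore as soon as any of them is reached. This leaves the law of the process unchanged. Indeed, in either description the unused parts of the thresholds are, given the past, independent exponential variables. Each filled pore therefore survives a further total dose $x$ with probability $e^{-x}$.

A throat acts only in one direction, from the end that empties first. One threshold per throat is thus sufficient. We obtain the following independent variables.

- The intrinsic channel of pore $j$ fires at a logarithmic time $u_j$, with $P(u_j>\ell)=S_j(t)$.
- In the fast process, a throat either transmits at once or never transmits.
- In the slow process, a throat transmits after a delay $D_{ij}$, with $P(D_{ij}>x)=e^{-a_-\phi_{ij}(x)}$. This delay may be infinite.

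Call a throat *open* if it transmits. Since $\phi_{ij}(\infty)=K_{ij}$, the probabilities of being open in the fast and slow processes are, respectively, $p_{ij}^+$ and $p_{ij}^-$, where
$$p_{ij}^\pm=1-\exp(-a_\pm J_{ij}/T). \tag{8}$$
Let $C_i^\pm$ be the open cluster containing $i$, and let $d(j,i)$ be the least total delay along a path from $j$ to $i$. Then, in law and jointly for all pores,
$$\ell_i^{\rm f}=\min_{j\in C_i^+}u_j,\qquad \ell_i^{\rm s}=\min_{j\in C_i^-}\big[u_j+d(j,i)\big]. \tag{9}$$
Given the open throats, different clusters evolve independently. These clusters are the quasiparticles of the problem.

## 3. Spectrum of the quasiparticles and the relaxation law

We first estimate the delays. Dropping the indices and using the convexity of the exponential, we have
$$P(D>x\mid D<\infty)=\frac{e^{a_-(K-\phi(x))}-1}{e^{a_-K}-1}\le\frac{K-\phi(x)}{K}.$$
The numerator on the right equals $-\ln[1-(1-e^{-K})e^{-x}]$. It is at most $-\ln(1-e^{-x})$, whose integral over $x>0$ is $\pi^2/6$. By convexity in the variable $e^{-x}$, it is also at most $Ke^{-x}$. Consequently,
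$$\langle D\mid D<\infty\rangle\le\delta:=\min\Big\{1,\frac{\pi^2T}{6J}\Big\},\qquad J=\min J_{ij}. \tag{10}$$

Next, introduce
$$G_i^\pm(t)=\Big\langle\prod_{j\in C_i^\pm}S_j(t)\Big\rangle,\qquad y=\max_jS_j(t),$$
and let $b$ be any constant such that
$$P(\ell-x<u_j\le\ell)\le bx\qquad\text{for all } j \text{ and all } x\ge0. \tag{11}$$
By (9), $P(\ell_i^{\rm f}>\ell)=G_i^+$. The probability $P(\ell_i^{\rm s}>\ell)$ exceeds $G_i^-$ by the probability that pore $i$ is still filled although some $u_j\le\ell$ with $j\in C_i^-$.

To bound this excess, condition on the set of open throats. List the cluster as $j_1=i,j_2,\dots$, with each later pore joined by an open throat to an earlier one. This fixes a path of at most $k-1$ throats from $j_k$ to $i$. Its total delay $Z_k$ is independent of all the $u_j$ and has mean at most $(k-1)\delta$.

Let $k$ be the first index with $u_{j_k}\le\ell$. Pore $i$ can remain filled only if $u_{j_k}>\ell-Z_k$. By independence and (11), the excess is at most
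$$\sum_{k\ge1}y^{k-1}\,b\,(k-1)\delta=\frac{b\,\delta\,y}{(1-y)^2}.$$
Together with (7), this proves the following.

**Result 1.** *For every network, temperature and barrier spectrum,*
$$G_i^+(t)\le\theta_i(t)\le G_i^-(t)+\frac{b\,\delta\,y}{(1-y)^2}. \tag{12}$$

For $\ell\ge2$ one may always take $b=1$. Indeed, $t'|S_j'(t')|\le1/e$, so the density of $u_j$ at any logarithmic time $\ell'\ge1$ is at most $e^{-1}/(1-e^{-\ell'})<1$. This gives (11) for $x\le1$, and for $x>1$ it is trivial.

Result 1 applies, for example, to a Gaussian spectrum. Its local exponent $a(x)=-xS'/S$ is increasing, because it is the hazard rate of $\ln\xi$, a sum of two independent log-concave variables. The function $-S'/S$ is nonincreasing for any spectrum, because $S$ is a mixture of exponentials. Hence (4) holds with $a_-=a(\tau)$ and $a_+=a(\Lambda t_*)$.

We now ask which spectra give a power law, taking the $h_i$ to be identically distributed. From $t\le X_i\le\Lambda t$ we get
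$$S(\Lambda t)\le\theta(t)\le S(t). \tag{13}$$
Also, for every $\nu>0$,
$$e^{-1}P(w\le1/x)\le S(x)/\theta_0\le P(w\le x^{\nu-1})+\exp(-x^\nu).$$
It follows that $\ln\theta/\ln t\to-\alpha$ if and only if $P(h>E)=e^{-\alpha E/T+o(E)}$. The interaction can neither create an asymptotic power law nor change its exponent. Such a law requires an exponential tail of the spectrum.

We therefore consider the barrier density
$$f(h)=\frac{1}{T\,\Gamma(\alpha)}\exp\Big[-\frac{h-H}{E_0}-e^{-(h-H)/T}\Big],\qquad \alpha=\frac{T}{E_0}. \tag{14}$$
This is an exponential spectrum of width $E_0$, whose lower edge $H$ is rounded on the scale $T$. With $\tau=\tau_0e^{H/T}$, the variable $w\tau$ has the gamma distribution of shape $\alpha$. Therefore $S(x)=\theta_0(1+x/\tau)^{-\alpha}$.

Condition (4) now holds for all $x$ with $a_+=a_-=\alpha$. The two percolation problems coincide, and we denote their cluster by $C_i$. We have
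$$p_{ij}=1-e^{-J_{ij}/E_0},\qquad y=\theta_0(1+t/\tau)^{-\alpha},\qquad \pi_s=\sum_iv_iP(|C_i|=s). \tag{15}$$

The left side of (11) is convex in $x$ for $0\le x<\ell$, vanishes at $x=0$, and never exceeds $1-y$. Thus we may take $b=(1-y)/\ell$. Using also $y/(1-y)\le1/(\alpha\ell)$, we arrive at the main result.

**Result 2.** *For the spectrum (14), on every network, for all $T>0$ and $t>0$,*
$$\boxed{\;0\le\theta(t)-\sum_{s\ge1}\pi_s\,y^s\le\frac{\delta}{\ell}\,\frac{y}{1-y}\le\frac{\delta}{\alpha\ell^2}\;} \tag{16}$$
*The same bounds hold for each $\theta_i(t)-\langle y^{|C_i|}\rangle$.*

At fixed $y<\theta_0$ and $J$, the error is $O(T^2)$ as $T\to0$. The bound does not involve the number of pores, so it survives the thermodynamic limit.

The law is also stable against a finite draining time. Suppose that each pore takes a time $\tau_0$ to drain after its activation. The response of its neighbors is then postponed by at most $\tau_0/\tau$ in logarithmic time. The same proof applies to the activation times, with $\delta$ replaced by $\delta+\tau_0/\tau$.

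Equation (16) replaces the self-consistent mode sum of [1] by an explicit one. A quasiparticle of $s$ pores relaxes with the exponent $s\alpha$. Its activation energy is $E=H+T\min_ju_j$, so the density of states for $E>H$ is
$$g(E)=\sum_s\pi_s\,\theta_0^s\,\frac{s}{E_0}\,e^{-s(E-H)/E_0}.$$
For equal couplings on the simple cubic lattice, counting the smallest clusters gives
$$\sum_s\pi_sy^s=(1-p)^6y+6p(1-p)^{10}y^2+45p^2(1-p)^{14}y^3+\dots$$

The error in (16) is $o(y)$ as $t\to\infty$. Hence the amplitude of the power law is exact at *every* temperature:
$$\lim_{t\to\infty}(t/\tau)^{\alpha}\,\theta(t)=\theta_0\sum_iv_i\exp\Big(-\frac1{E_0}\sum_{j\sim i}J_{ij}\Big). \tag{17}$$
The value $\alpha=0.1$ corresponds to $E_0\approx0.25$ eV at room temperature. The local exponent of the series in (16) decreases toward $\alpha$ with time. Thus the spectrum (14) does not describe the late steepening reported in [2].

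The series also describes the fast initial outflow. Take a large lattice with equal couplings and $\theta_0=1$, let $T\to0$, and then let $y\uparrow1$. The filling tends to $1-P_\infty(p)$, where $P_\infty$ is the density of the infinite open cluster. A finite fraction of the liquid therefore leaves before the slow stage whenever
$$J/E_0>-\ln(1-p_c).$$
This threshold is the counterpart of the dispersion transition of [1, 2]. It equals $\ln2$ on the square lattice, where $p_c=1/2$ [18]. On the cubic lattice it is about 0.286, using the numerical value $p_c\approx0.2488$ [19]. According to the recent preprint [20], $P_\infty(p_c)=0$ on the cubic lattice, so the fast fraction sets in without a jump. Nothing else below depends on [20].

## 4. Avalanches in the slow stage and the mechanism by which trapping produces a scale-free state

To test the SOC scenario, we define avalanches by the true emptying times. Link two neighboring pores if $|\ell_i-\ell_j|\le\epsilon$. The avalanche $\mathcal A_i$ is the linked component containing $i$.

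Consider the spectrum (14) on networks with at most $z$ neighbors per pore. Let $T\to0$ with $E_0$, $\theta_0$ and $\beta=\alpha\ell>0$ fixed. Choose the resolution $\epsilon$ so that $\delta/\epsilon\to0$ and $\alpha\epsilon\to0$. The choice $\epsilon=\alpha^{-1/2}$ always works, and any fixed $\epsilon$ works if the couplings are bounded below.

We realize the open throats and the $u_j$ on the same probability space as the true process, so that $\ell_k^{\rm f}=\min_{j\in C_k}u_j\le\ell_k$. Integrating (16) over logarithmic time gives
$$\Big\langle\big[\ell_k-\max(\ell_k^{\rm f},\ell/2)\big]_+\Big\rangle\le\int_{\ell/2}^\infty\frac{\delta\,dx}{\alpha x^2}=\frac{2\delta}{\beta}.$$
Fix an integer $n$. By Markov's inequality, except with probability $2(z+1)^n\delta/(\beta\epsilon)$, all pores within $n$ steps of $i$ satisfy
$$\ell_k^{\rm f}\le\ell_k\le\max(\ell_k^{\rm f},\ell/2)+\epsilon. \tag{18}$$

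Suppose that (18) holds and that $\ell_i>\ell$. For small $T$ we have $\epsilon<\ell/6$, and so $\ell_i^{\rm f}>\ell/2+2\epsilon$. The probability that this occurs with $|C_i|>n$ is at most $e^{-\beta n/2}$. If $|C_i|\le n$, then all pores of $C_i$ empty in the interval $[\ell_i^{\rm f},\ell_i^{\rm f}+\epsilon]$, so they belong to one avalanche.

By (18), a neighbor $k$ outside $C_i$ can be linked to this cluster only if $|\ell_k^{\rm f}-\ell_i^{\rm f}|\le2\epsilon$. Given the open throats, these two times are independent, and $\ell_i^{\rm f}$ has density at most $\alpha n$ on the positive half-line. There are at most $zn$ such neighbors, so this has probability at most $4zn^2\alpha\epsilon$. Letting $T\to0$ and then $n\to\infty$, and using (16) once more, we obtain the following.

**Result 3.** *In this limit, uniformly over the networks, $P(\ell_i>\ell,\ \mathcal A_i\ne C_i)\to0$. The volume that leaves after the time $t$ in avalanches of $s$ pores is $\pi_sy^s+o(1)$. In avalanches of $n$ or more pores, it is at most $y^n+o(1)$.*

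The avalanche size is thus cut off at $s\sim1/(\alpha\ln(t/\tau))$ or below, whatever the network and the coupling. For $\alpha=0.1$ and $t/\tau=10^3$, the factor $y^s$ is about $2^{-s}$ or smaller. A broad power-law distribution requires both that $y$ be close to 1 and that $\pi_s$ itself be broad. On a lattice, the latter means tuning $p$ close to $p_c$.

A weaker conclusion holds for a Gaussian spectrum. It follows from the familiar relation between susceptibility and mean avalanche size [10]. Take equal volumes and $\theta_0=1$. Consider the athermal limit, in which a pore empties once its barrier falls below $E=T\ln(t/\tau_0)$. The hazard rate $\gamma(E)=f(E)/P(h>E)$ is positive and increasing.

Given the set of empty pores, the $h_j$ of the filled pores are independent, each conditioned only to exceed a level of at least $E$. Each filled pore therefore starts an avalanche with probability at least $\gamma(E)\,dE$ when $E$ grows by $dE$. Let $\bar s$ be the mean size of the avalanche started by a random filled pore. Then $-d\ln\theta/dE\ge\gamma\bar s$. Since $\theta(E)\ge P(h>E+z\max J_{ij})$,
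$$\int_{E_1}^{E_2}\gamma\,\bar s\,dE\le-\ln P\big(h>E_2+z\max J_{ij}\big).$$
The right side does not depend on the size of the network. Critical points at particular values of $E$ remain possible, but $\bar s$ cannot diverge throughout an interval of $E$.

We now include the percolation feedback. Call a pore *mobile* if a path of filled pores joins it to the surface of the granule, and allow only mobile pores to drain. Both this process and the free one can be built from the same random attempts. Pore $i$ makes attempts at rate $\Lambda w_i$, and an attempt is accepted with probability $m_i/\Lambda$.

Every neighbor of a mobile pore is either mobile or empty, and emptying an immobile pore does not alter the mobile set. By induction over the attempts, *the two processes have the same mobile set at all times*. This has three consequences.

- A pore that drains under the constraint does so at its free emptying time. Trapping can therefore only make avalanches smaller.
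- A filled cluster of the free process that is detached from the surface lies inside a droplet that stays trapped forever.
- The filling with trapping lies between $\theta$ and $\theta+\rho$. Here $\rho(t)$ is the mean volume of pores that are empty in the free process and have no mobile neighbor. By (7), it is bounded by the corresponding static probability in the fast process. I do not have a closed form for $\rho$.

Let the granule be the cube $B_L=\{-L,\dots,L\}^d$, with $d\ge2$, equal volumes, equal couplings and $\theta_0=1$. Let the barriers be identically distributed with $\langle w\rangle<\infty$. This covers both the Gaussian spectrum and (14). We adapt Kesten's rescaling argument [18].

Let $q(r,t)$ be the probability that a filled path joins $B_r$ to the surface of $B_{3r}$, for the free process run in $B_{4r}$ alone. It is continuous in $t$, and $q(r,0)=1$. Choose $t_1$ with $S(t_1)\le1/(4d)$. A pore filled at the time $t_1$ has $\xi_i>t_1$, and these events are independent. Counting paths gives
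$$q(r,t_1)\le(2r+1)^d\,2^{-2r}.$$

Compare the process in $B_{4r}$ with the process in any larger cube. A discrepancy can first appear at a pore only at one of its attempts. It can do so only if the pore lies on the surface of $B_{4r}$ or has a neighbor where a discrepancy already exists. To reach $B_{3r}$ by the time $t_1$, it needs a self-avoiding chain of $r$ pores with attempts in increasing order of time. The probability of this is at most
$$\eta(r)=(8r+1)^d\,\frac{(2d\Lambda\langle w\rangle t_1)^r}{r!},$$
which tends to zero as $r\to\infty$.

A path from $B_{10r}$ to the surface of $B_{30r}$ meets the surfaces of $B_{15r}$ and $B_{25r}$. Cover each of these by at most $M$ translates of $B_r$ centered on it, where $M$ depends only on $d$. The path then produces two crossings at the scale $r$, inside disjoint translates of $B_{4r}$. The processes run separately in these translates are independent. Hence, for $t\le t_1$,
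$$q(10r,t)\le M^2\big[q(r,t)^2+2\eta(r)\big]. \tag{19}$$

Put $c=1/(2M^2)$. For every large $r$ there is a time $t_r\le t_1$ with $q(r,t_r)=c$. As long as $q\le c$, each application of (19) halves $q$, up to the term $2M^2\eta$. Therefore, for fixed $k$ and $r\to\infty$,
$$q(10^kr,t_r)\le2^{-k}c+o(1). \tag{20}$$

First take $k=2$, and consider any translate of $B_{400r}$ inside the granule. At the time $t_r$, with probability at least $c-c/4-o(1)\ge c/2$, its central shell $B_{3r}\setminus B_r$ is crossed by a cluster that does not reach the surface. This cluster is trapped, has diameter at least $2r$, and contains at least $2r$ pores of that translate of $B_{3r}$. For $r\le L/800$ there are at least $(L/8r)^d$ disjoint such translates of $B_{3r}$. Summing over them gives the first statement of Result 4.

Next take any $k$, with $r=\lfloor L/(4\cdot10^k)\rfloor$. The cube $B_{10^kr}$ contains at least $10^{k-1}$ disjoint translates of $B_{4r}$. By independence and (20), one of them is crossed at the time $t_r$ by a trapped cluster with probability at least
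$$1-(1-c)^{10^{k-1}}-2^{-k}c-o(1).$$
For large $k$ this is arbitrarily close to one, which gives the second statement.

**Result 4.** *For every $T>0$, every $J>0$ and every spectrum with $\langle w\rangle<\infty$, the final state has the following properties.*

*(i) The mean volume fraction in trapped droplets of diameter at least $2r$ is at least $c_d\,r^{-(d-1)}$, for $r_0\le r\le L/800$. The constant $c_d>0$ depends only on $d$, and $r_0$ does not depend on $L$.*

*(ii) For every $\nu>0$ there is a $\kappa>0$ such that, for all large $L$, a droplet of diameter at least $\kappa L$ is present with probability at least $1-\nu$.*

No droplet reaches the surface, yet no length shorter than the size of the granule cuts off their distribution. No parameter has been tuned. Result 4 is a lower bound, and I have not proved a matching upper bound or determined the exponent. The mechanism is a passage through the percolation threshold that is recorded by trapping. It is closer to the "sweeping of an instability" of [21] than to a stationary critical state, as was noted for independent sites in [16].

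In summary, the relaxation of interacting pores with an exponential barrier spectrum reduces, on any network and with the error given in (16), to the decay of independent percolation clusters. The barrier spectrum fixes the exponent of the power law. The interaction fixes its amplitude, the higher exponents $s\alpha$, and the threshold of the fast outflow. The avalanches of the slow stage are not critical. The feedback through the cluster of filled pores proposed in [1] does produce scale invariance without tuning, but in the geometry of the liquid that remains trapped.
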